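\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
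\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{^{\mathrm{ad}}}
\newcommand{\ssc}{^{\mathrm{sc}}}
\newcommand{\red}{^{\mathrm{red}}}
\newcommand{\pf}{^{\mathrm{pf}}}
\newcommand{\Ru}{R_{\mathrm u}}
\newcommand{\kbar}{{\overline k}}
\newcommand{\Tor}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}

\title[Toric-friendly groups over an arbitrary field]
{Toric-friendly groups over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20G15; Secondary: 11E72, 14G05, 14G17}
\keywords{Toric-friendly groups, reductive groups, pseudo-reductive groups,
generic torus, flasque tori, imperfect fields}

\begin{document}

\begin{abstract}
Following Borovoi and Reichstein, a connected linear algebraic $k$-group $G$
is called toric-friendly if $G(K)\to (G/T)(K)$ is onto whenever $K$ is a field
containing $k$ and $T$ is a maximal $K$-torus. They determined the semisimple
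groups with this property. We show that the reductive ones are exactly the
quotients of unit groups of separable algebras by central tori. We then extend
the classification to all connected linear algebraic groups over all fields,
including imperfect ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear algebraic group over a field $k$, and let
$T\subset G$ be a maximal torus. A rational point of $G/T$ need not come from
a rational point of $G$. When $T$ is the centralizer of an element
$x\in G(k)$, this means that an element of $G(k)$ may be conjugate to $x$
over an extension of $k$ without being conjugate to it over $k$.
Borovoi and Reichstein \cite{BR} singled out the groups for which rational
points always lift.

\begin{definition}[\cite{BR}]
The group $G$ is \emph{toric-friendly} if the map $G(K)\to (G_K/T)(K)$ is onto
for all field extensions $K/k$ and all maximal $K$-tori $T\subset G_K$.
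\end{definition}

The main theorem of \cite{BR} says that the semisimple toric-friendly groups
are the products $\prod_i R_{F_i/k}\PGL_{1,A_i}$, where $F_i/k$ is a finite
separable extension and $A_i$ is a central simple $F_i$-algebra.
This settles the reductive case when the radical is a special torus
\cite[Corollary 2.4]{BR}, but not in general, see \cite[Example 6.5]{BR}.
Non-reductive groups are treated there by dividing out a split unipotent
subgroup, which over an imperfect field need not lead to a reductive group.
For the related class of special groups the reductive case was studied by
Huruguen \cite{Hur} and Merkurjev \cite{Mer}. For toric-friendly groups we know
of no classification result beyond \cite{BR}.

In this paper we remove all assumptions on $G$ and on $k$.
For a separable algebra $B$ over a field, let $\GL_{1,B}$ be its algebraic
group of units. Let $k\pf$ be the perfect closure of $k$, and let $G\red$ be
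the quotient of $G_{k\pf}$ by its unipotent radical. We say that a connected
linear $k$-group $H$ is \emph{of type $\GL$} if $H\red\cong\GL_{1,B}$ for some
separable $k\pf$-algebra $B$. Finally, let $G_t\subset G$ be the subgroup
generated by the $k$-tori of $G$.

\begin{maintheorem}\label{thm:main}
Let $G$ be a connected linear algebraic group over a field $k$.

\smallskip
(a) If $G$ is reductive, then $G$ is toric-friendly if and only if
$G\cong\GL_{1,B}/S$, where $B$ is a separable $k$-algebra and $S$ is a central
torus of $\GL_{1,B}$.

\smallskip
(b) If $k$ is perfect or $G$ is unirational, then $G$ is toric-friendly if and
only if $G\cong H/S$, where $H$ is of type $\GL$ and $S$ is a central torus
of $H$.

\smallskip
(c) In general, $G$ is toric-friendly if and only if one can write $G_t=H/S$,
with $H$ and $S$ as in (b), in such a way that the $G_t$-torsor $G\to G/G_t$
lifts to an $H$-torsor over $G/G_t$.
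\end{maintheorem}

Part (a) can also be stated as a finite test on the algebraic fundamental
group, see Theorem \ref{thm:reductive}. When $G$ has a split maximal torus,
part (c) becomes a condition on $G\red$ together with the surjectivity of
$\Pic(G)\to\Pic(G_\kbar)$, see Corollary \ref{cor:split}.

One might hope that the description in (b) is valid for every $G$. We show in
Theorem \ref{thm:counter} that it fails over \emph{every} imperfect field.
Nor can the lifting condition in (c) be omitted, see Example \ref{ex:PGLp}.
For pseudo-semisimple groups, that is, perfect pseudo-reductive groups, the
Main Theorem leads to the following list.

\begin{theorem}\label{thm:pss}
Let $k$ be a field of characteristic $p>0$. The toric-friendly
pseudo-semisimple $k$-groups are the products $\prod_i R_{F_i/k}\PGL_{1,A_i}$,
where $F_i/k$ is a finite field extension, $A_i$ is a central simple
$F_i$-algebra, and $F_i/k$ is separable whenever $p$ divides the degree
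of $A_i$.
\end{theorem}

The proofs rest on the fact that the Galois group of the generic maximal torus
contains the Weyl group. In Sections \ref{sec:generic} and \ref{sec:reductive}
we use it to treat reductive groups. The semisimple classification of
\cite{BR} is not needed, and is reproved along the way.
In Section \ref{sec:descent} we use the same fact to pass from $k\pf$ to $k$.

\tableofcontents

\noindent\emph{Notation.}

For a field $K$ we write $K_s$, $K\pf$ and $\overline K$ for its separable,
perfect and algebraic closures, and $\Gamma_K=\Gal(K_s/K)$.
We write $\X(T)$ and $\X^\vee(T)$ for the $\Gamma_K$-lattices of characters and
cocharacters of a $K$-torus $T$. Since $\Gamma_K=\Gamma_{K\pf}$, base change
is an exact equivalence between $K$-tori and $K\pf$-tori, and we identify the
two. A torus is \emph{quasi-trivial} if $\X(T)$ is a permutation lattice.
Such a torus is \emph{special}, that is, $H^1(L,T)=1$ for all fields
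$L\supset K$.

A \emph{connected} group or subgroup is always smooth, connected and affine.
Reductive groups are connected. Torsors are right torsors unless stated
otherwise, and cohomology is \'etale.

A separable $k$-algebra is a finite (possibly empty) product $A=\prod A_i$,
with $A_i$ central simple over a finite separable extension $F_i$ of $k$.
Thus $\GL_{1,A}=\prod R_{F_i/k}\GL_{1,A_i}$, and we define $\SL_{1,A}$ and
$\PGL_{1,A}$ by the analogous formulas.

For a reductive group $G$ we denote by $G\ad$ the adjoint group, by $G\ssc$ the
simply connected cover of the derived group, and by $f\colon G\ssc\to G$ the
natural map. A maximal torus $T\subset G$ determines maximal tori
$T\ssc\subset G\ssc$ and $T\ad\subset G\ad$.

\section{First reductions}

\begin{subsec}\label{subsec:BR}
We shall use three elementary results of Borovoi and Reichstein
\cite[Corollary 2.2, Lemmas 2.6 and 2.7]{BR}.
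Over a perfect field, $G$ is toric-friendly exactly when $G/\Ru(G)$ is.
A direct product is toric-friendly exactly when its factors are.
For a finite separable extension $F/k$, the group $R_{F/k}G$ is toric-friendly
exactly when the $F$-group $G$ is.
By the first of these, if $G$ is toric-friendly over any field $k$, then so is
$G\red$.
\end{subsec}

The next two lemmas are variants of \cite[Propositions 2.3(a) and 4.1]{BR}.

\begin{lemma}\label{lem:quotient}
Let $H$ be a connected $k$-group such that, for every $K/k$, all maximal
$K$-tori of $H_K$ are special. Then $G=H/S$ is toric-friendly for every central
torus $S\subset H$.
\end{lemma}

\begin{proof}
The preimage of a maximal torus $T\subset G_K$ is a maximal torus
$P\subset H_K$, and $H_K/P=G_K/T$. Since $H^1(K,P)=1$, the map
$H(K)\to(G_K/T)(K)$ is onto, and it factors through $G(K)$.
\end{proof}

\begin{lemma}\label{lem:typeGL}
If $H$ is of type $\GL$, then for every $K/k$ all maximal $K$-tori of $H_K$ are
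quasi-trivial.
\end{lemma}

\begin{proof}
We may replace $K$ by $K\pf\supset k\pf$. Then a maximal torus of $H_K$ maps
isomorphically onto a maximal torus of $(\GL_{1,B})_K$. The latter is the unit
group of a maximal \'etale subalgebra of $B\otimes_{k\pf}K$, so it is
quasi-trivial.
\end{proof}

\begin{subsec}\label{subsec:Gt}
Let $G$ be a connected $k$-group. By \cite[Proposition A.2.11]{CGP}, the
subgroup $G_t$ is normal and $G/G_t$ is unipotent. Being generated by tori,
$G_t$ is connected and unirational.

Let $N\subset G$ be a connected normal subgroup, and write $N=H/S$ with $S$ a
central torus. We say that $G\to G/N$ \emph{lifts to an $H$-torsor} if there is
an $H$-torsor $Y\to G/N$ such that $Y/S\cong G$ as $N$-torsors over $G/N$.
\end{subsec}

\begin{lemma}\label{lem:Nred}
Let $N$ be a connected normal subgroup of a connected $k$-group $G$.
Then $N\red$ is a normal subgroup of $G\red$. If $G/N$ is unipotent, then
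$N\red=G\red$.
\end{lemma}

\begin{proof}
We may assume that $k$ is perfect. The group $\Ru(N)$ is normal in $G$, and
after dividing by it we may assume that $N$ is reductive. Then $[N,\Ru(G)]$ is
a connected unipotent normal subgroup of $N$, hence is trivial. So the
unipotent group scheme $N\cap\Ru(G)$ lies in the center of $N$. This center is
of multiplicative type, whence $N\cap \Ru(G)=1$. If $G/N$ is unipotent, then
$G\red/N\red$ is both reductive and unipotent, hence trivial.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $N\subset G$ be a connected normal subgroup with $G/N$ unipotent.
Suppose that $N=H/S$, where $H$ is of type $\GL$ and $S$ is a central torus,
and that $G\to G/N$ lifts to an $H$-torsor $Y$. Then $G$ is toric-friendly.
\end{proposition}

\begin{proof}
A maximal torus $T\subset G_K$ lies in $N_K$. Its preimage $P\subset H_K$ is a
maximal torus, and $Y_K$ is a $P$-torsor over $Y_K/P=G_K/T$.
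By Lemma \ref{lem:typeGL} every $K$-point of $G_K/T$ lifts to $Y(K)$, and
therefore to $G(K)$.
\end{proof}

\begin{subsec}\label{subsec:flasque}
A $k$-torus $S$ is \emph{flasque} if $H^1(\Sigma,\X^\vee(S))=0$ for all open
subgroups $\Sigma\subset\Gamma_k$. Quasi-trivial tori are flasque, an extension
of flasque tori is flasque, and a flasque torus remains flasque over any larger
field. We need two results of Colliot-Th\'el\`ene and Sansuc
\cite[Proposition 1.3 and Theorem 2.2(ii)]{CTS-flasque}.

\smallskip
(i) Every torus is the quotient of a quasi-trivial torus by a flasque subtorus.

\smallskip
(ii) If $S$ is a flasque $k$-torus and $X$ is a smooth integral $k$-variety,
then $H^2(X,S)\to H^2(k(X),S)$ is injective.
\end{subsec}

\section{The generic torus}\label{sec:generic}

\begin{subsec}\label{subsec:generic}
We recall a classical construction, cf.\ \cite[\S4]{Vos}.
Let $G$ be a connected $k$-group. Choose a maximal $k$-torus $T_0$, with
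centralizer $C_0$ and normalizer $N_0$; both are smooth. Let $\Tor=G/N_0$ be
the variety of maximal tori, and set $K=k(\Tor)$. The generic point of $\Tor$
lifts to some $g\in G(K_s)$, and $T=gT_0g^{-1}$ is a maximal torus defined over
$K$, the \emph{generic torus} of $G$. Set
\[
\Delta=\Gal(K_s/Kk_s),\qquad\text{so that}\quad \Gamma_K/\Delta=\Gamma_k .
\]
An element $\sigma\in\Delta$ acts on $\X(T)\cong\X(T_0)$ through the class of
$g^{-1}\sigma(g)$ in the Weyl group $W=(N_0/C_0)(k_s)$. This homomorphism
$\Delta\to W$ describes the generic fiber of the Galois covering
$(G/C_0)_{k_s}\to\Tor_{k_s}$. The covering is connected, and therefore
\begin{equation}\label{eq:W}
\text{$\Delta$ acts on $\X(T)$ through the whole Weyl group $W$.}
\end{equation}
Note that $W$ is also the Weyl group of $G\red$, see \cite[11.20]{Borel}.

All maximal tori of $G_\kbar$ lie in $(G_t)_\kbar$ and are conjugate there.
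Hence $G_t\to\Tor$ is surjective and $\Tor$ is unirational. In particular,
$\Tor(k)$ is dense in $\Tor$ when $k$ is infinite.
\end{subsec}

\begin{subsec}\label{subsec:Pic}
Let $G$ be a reductive group over a field $K$, let $T$ be a maximal torus, and
set $X=G/T=G\ssc/T\ssc$. Over $K_s$ the variety $G\ssc$ has trivial Picard
group and only constant units. It follows that $K_s[X]^*=K_s^*$ and that there
is an isomorphism of $\Gamma_K$-modules
\[
\Pic(X_{K_s})\cong\X(T\ssc),
\]
see \cite[\S6]{Sansuc}. Explicitly, the pullback of a divisor $D$ to
$G\ssc_{K_s}$ is the divisor of a rational function $h$, and the class of $D$
corresponds to the character $\chi$ for which $h(gt)=h(g)\chi(t)$.
\end{subsec}

\begin{lemma}\label{lem:constant}
Let $G$ be a connected $k$-group, $T\subset G_K$ its generic torus, and
$X=G_K/T$. For every $k$-torus $S$ the map $H^1(K\pf,S)\to H^1(X_{K\pf},S)$ is
surjective.
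\end{lemma}

\begin{proof}
Let $X_1$ be the quotient of $G\red_{K\pf}$ by the image of $T$.
Then $X_{K\pf}\to X_1$ is a left torsor under the split unipotent group
$\Ru(G_{K\pf})$. Since $X_1$ is affine, $X_{K\pf}$ is the product of $X_1$ and
an affine space. By \ref{subsec:Pic}, the units on $X_{\overline K}$ are
constant and $\Pic(X_{\overline K})$ is the weight lattice $\Lambda$ of the
root system of $G\red$. The Hochschild--Serre spectral sequence now gives an
exact sequence
\[
H^1(K\pf,S)\to H^1(X_{K\pf},S)\to\Hom_{\Gamma_K}(\X(S),\Lambda).
\]
The group $\Delta$ acts trivially on $\X(S)$, while $\Lambda^\Delta=\Lambda^W=0$
by \eqref{eq:W}. So the last term vanishes.
\end{proof}

The proof of the next lemma is a standard argument from the theory of torsors
under tori, cf.\ \cite[\S2]{CTS-descente}.

\begin{lemma}\label{lem:factor}
Let $G$ be a toric-friendly reductive $k$-group, $K/k$ a field extension, and
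$T\subset G_K$ a maximal torus. Then $f\colon T\ssc\to T$ factors through a
quasi-trivial $K$-torus.
\end{lemma}

\begin{proof}
The generic point of $X=G_K/T$ lifts to $G$, so the $T$-torsor $G_K\to X$ is
trivial over a dense open subset of $X$. On the preimage of this subset we
obtain a $K$-morphism $\tau$ to $T$ with $\tau(gt)=\tau(g)t$.
For $\chi\in\X(T)$, the rational function $\chi\circ\tau\circ f$ on
$G\ssc_{K_s}$ has weight $\chi\circ f$. Its divisor is therefore the pullback of
a divisor $D(\chi)$ on $X_{K_s}$ of class $\chi\circ f$. Thus $f^*$ is the
composite of the $\Gamma_K$-homomorphisms
\[
\X(T)\xrightarrow{\ D\ }\Div(X_{K_s})\longrightarrow\Pic(X_{K_s})=\X(T\ssc).
\]
The image of $D$ lies in the permutation lattice spanned by a finite
$\Gamma_K$-stable set of prime divisors.
\end{proof}

\begin{proposition}\label{prop:typeA}
If a reductive $k$-group $G$ is toric-friendly, then $G\ssc\cong\SL_{1,A}$ for
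some separable $k$-algebra $A$.
\end{proposition}

\begin{proof}
This follows from \cite{BR}, but here is a short direct proof.
Let $T\subset G_K$ be the generic torus. By Lemma \ref{lem:factor} we can write
$f^*$ as a composite $\X(T)\xrightarrow{u}\Pi\xrightarrow{v}\X(T\ssc)$, where
$\Pi$ has a basis $\mathcal B$ permuted by $\Gamma_K$.

We claim that if $\sigma\in\Gamma_K$ sends two roots $\alpha,\beta$ to
$-\alpha,-\beta$, then $\langle\alpha,\beta^\vee\rangle$ is even.
Write $u(\alpha)=\sum_{b\in\mathcal B} x_b\, b$ and
$y_b=\langle v(b),\beta^\vee\rangle$. Then
\[
\langle\alpha,\beta^\vee\rangle=\sum_{b\in\mathcal B}x_by_b,
\qquad x_{\sigma b}=-x_b,\qquad y_{\sigma b}=-y_b .
\]
The product $x_by_b$ is constant on each $\sigma$-orbit in $\mathcal B$, and it
is zero on orbits of odd length. This proves the claim.

A connected Dynkin diagram not of type $A$ contains a subdiagram of type $B_2$,
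$G_2$ or $D_4$. Some element of $W$ acts as $-1$ on the roots of this
subdiagram, and two of these roots have Cartan integer $-1$. By \eqref{eq:W}
this contradicts the claim. So all components are of type $A$.

Suppose that an element of $\Gamma_k$ preserves a component $A_n$ of the Dynkin
diagram and acts on it non-trivially; then $n\ge2$. The automorphism group of
the root system $A_n$ is $W(A_n)\times\{\pm1\}$. By \eqref{eq:W}, our element
has a lift to $\Gamma_K$ which acts as $-1$ on this root system. This again
contradicts the claim. Hence $G\ssc$ is a product of Weil restrictions of
groups of inner type $A$, and we conclude by
\cite[Theorems 26.8 and 26.9]{KMRT}.
\end{proof}

\section{Classification of reductive toric-friendly groups}
\label{sec:reductive}

For a reductive $k$-group $G$ with a maximal $k$-torus $T$, let
$\pi_1(G)=\X^\vee(T)/\X^\vee(T\ssc)$ be the algebraic fundamental group. As a
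$\Gamma_k$-module it does not depend on $T$, see \cite{Bor}.

\begin{theorem}\label{thm:reductive}
For a reductive $k$-group $G$ the following are equivalent.

\smallskip
(a) $G$ is toric-friendly.

\smallskip
(b) $G\ssc\cong\SL_{1,A}$ for a separable $k$-algebra $A$, and
$f\colon\SL_{1,A}\to G$ extends to a homomorphism $\psi\colon\GL_{1,A}\to G$.

\smallskip
(c) $G\cong\GL_{1,B}/S$ for a separable $k$-algebra $B$ and a flasque central
torus $S$.

\smallskip
(d) $G\ad\cong\PGL_{1,A}$ for a separable $k$-algebra $A$, and the map
$\pi_1(G)^\Sigma\to\pi_1(G\ad)^\Sigma$ is surjective for every open subgroup
$\Sigma\subset\Gamma_k$.
\end{theorem}

\begin{proof}
Let $Z$ be the radical of $G$. Given $A$ with $G\ssc=\SL_{1,A}$, let $Q$ be the
center of $\GL_{1,A}$, a quasi-trivial torus, and set $\mu=Q\cap\SL_{1,A}$.
Then $\GL_{1,A}=(\SL_{1,A}\times Q)/\mu$. Consequently, giving $\psi$ as in (b)
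amounts to giving a $k$-homomorphism
\begin{equation}\label{eq:phi}
\varphi\colon Q\to Z\quad\text{with}\quad\varphi|_\mu=f|_\mu .
\end{equation}
The composite of such a $\psi$ with $G\to G\ad$ is the natural projection, whose
kernel is $Q$.

\smallskip
(a) $\Longrightarrow$ (b). Choose $A$ by Proposition \ref{prop:typeA}.
Let $T\subset G_K$ be the generic torus, and let $R=T\ssc\cdot Q_K$ be the
corresponding maximal torus of $(\GL_{1,A})_K$. The reduced norm gives an exact
sequence
\[
1\to T\ssc\to R\to Q_K\to1 .
\]
By Lemma \ref{lem:factor}, $f$ factors as $T\ssc\to P\to T$ with $P$
quasi-trivial. The obstruction to extending $T\ssc\to P$ to $R$ lies in
\[
\Ext^1_{\Gamma_K}(\X(P),\X(Q))=H^1\bigl(\Gamma_K,\Hom(\X(P),\X(Q))\bigr).
\]
This group is zero, because $\Hom(\X(P),\X(Q))$ is a permutation lattice.
Hence $f\colon T\ssc\to T$ extends to a $K$-homomorphism $\theta\colon R\to T$.

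Let $\varphi$ be the restriction of $\theta$ to the central subtorus
$Q_K\subset R$. It agrees with $f$ on $\mu$. Since $\Delta$ acts trivially on
$\X^\vee(Q)$, we see from \eqref{eq:W} that $\varphi$ maps $\X^\vee(Q)$ into
$\X^\vee(T)^W=\X^\vee(Z)$. The resulting map $\X^\vee(Q)\to\X^\vee(Z)$ is
equivariant for $\Gamma_K$, hence for its quotient $\Gamma_k$. Thus $\varphi$
is a $k$-homomorphism as in \eqref{eq:phi}.

\smallskip
(b) $\Longrightarrow$ (c). By \ref{subsec:flasque}(i) there are an \'etale
$k$-algebra $E$ and a surjection $r\colon\GL_{1,E}\to Z$ whose kernel $S_0$ is
a flasque torus. Set $B=A\times E$. The homomorphism
\[
\GL_{1,B}=\GL_{1,A}\times\GL_{1,E}\to G,\qquad(g,e)\mapsto\psi(g)r(e),
\]
is surjective. Projecting to $G\ad$, we find that its kernel is
\[
S=\{(q,e)\in Q\times\GL_{1,E}\ |\ r(e)=\varphi(q)^{-1}\}.
\]
This is a central subgroup and an extension of $Q$ by $S_0$, so it is a flasque
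torus.

\smallskip
(c) $\Longrightarrow$ (a) follows from Lemmas \ref{lem:quotient}
and \ref{lem:typeGL}.

\smallskip
(b) $\Longleftrightarrow$ (d). The map
$\nu\colon\pi_1(\GL_{1,A})\to\pi_1(\PGL_{1,A})$ has the form
$\bigoplus_j\Z e_j\to\bigoplus_j(\Z/n_j\Z)e_j$, where $\Gamma_k$ permutes the
$e_j$. It is surjective on $\Sigma$-invariants for all $\Sigma$. Under (b) it
factors through $\pi_1(G)$, and (d) follows.

Conversely, assume (d). In each $\Gamma_k$-orbit choose one $e_j$, and lift
$\nu(e_j)$ to an element of $\pi_1(G)$ fixed by the stabilizer of $e_j$.
This lifts $\nu$ to a $\Gamma_k$-homomorphism $\pi_1(\GL_{1,A})\to\pi_1(G)$.
Now let $T\subset G$ be a maximal $k$-torus, and set $R=T\ssc\cdot Q$. We have
\[
\X^\vee(T)=\X^\vee(T\ad)\times_{\pi_1(G\ad)}\pi_1(G),
\]
since both sides are extensions of $\pi_1(G)$ by $\X^\vee(T\ssc)$. So our lift
and the projection $R\to T\ad$ define a homomorphism $R\to T$ over $T\ad$ which
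extends $f|_{T\ssc}$. Its restriction to $Q$ satisfies \eqref{eq:phi}.
\end{proof}

\begin{remark}
If $G$ is semisimple, then $S$ in (c) is the whole center, and we recover the
theorem of Borovoi and Reichstein. In general $\GL_{1,B}\to G$ is a flasque
resolution in the sense of Colliot-Th\'el\`ene \cite{CT}.
\end{remark}

\begin{example}
Let $k=\R$. Complex conjugation acts as $-1$ on $\pi_1(\mathrm U_2)=\Z$, so (d)
fails for $\mathrm U_2$, in agreement with \cite[Example 6.5]{BR}.
The group $(R_{\Cc/\R}\GL_2)/\Gm$ has the same non-special radical
$\mathrm U_1$, but it is toric-friendly.
\end{example}

\section{Descent from the perfect closure}\label{sec:descent}

\begin{subsec}\label{subsec:sharp}
In this section $G$ is a connected $k$-group with a given presentation
$G\red=\GL_{1,B}/S$, where $B$ is a separable $k\pf$-algebra and $S$ is a
central torus. We regard $S$ as a torus over $k$. Set
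\[
G^\sharp=G_{k\pf}\times_{G\red}\GL_{1,B}.
\]
This is a connected $k\pf$-group with $(G^\sharp)\red=\GL_{1,B}$, and it is a
central extension of $G_{k\pf}$ by $S$. We say that $G^\sharp$ \emph{descends as
a torsor} if its class $[G^\sharp]$ lies in the image of
$H^1(G,S)\to H^1(G_{k\pf},S)$.
\end{subsec}

\begin{proposition}\label{prop:torsor}
If $G$ is toric-friendly and $S$ is flasque, then $G^\sharp$ descends as a
torsor.
\end{proposition}

\begin{proof}
We may assume that $k$ is imperfect, hence infinite. Let $T\subset G_K$ be the
generic torus, and let $\pi\colon G_K\to X=G_K/T$ be the projection.
We first descend the torsor from $K\pf$ to $K$, and then specialize.

The preimage of $T_{K\pf}$ in $G^\sharp_{K\pf}$ is a torus. It gives an exact
sequence of $K$-tori $1\to S\to P\to T\to1$, and so an exact sequence
\[
H^1(X,P)\to H^1(X,T)\to H^2(X,S).
\]
Since $G$ is toric-friendly, the $T$-torsor $\pi$ is trivial over $K(X)$.
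By \ref{subsec:flasque}(ii) its image in $H^2(X,S)$ is zero. Hence there is a
$P$-torsor $Y\to X$ with an identification of $T$-torsors $Y/S=G_K$.
In particular, $Y$ is an $S$-torsor over $G_K$.

Over $K\pf$ we now have two $P$-torsors lifting $\pi$, namely $Y_{K\pf}$ and
$G^\sharp_{K\pf}$. The sheaf of isomorphisms between them which induce the
identity on $G_{K\pf}$ is an $S$-torsor $I$ over $X_{K\pf}$. A local section of
$I$ is in particular an isomorphism of $S$-torsors over the corresponding part
of $G_{K\pf}$. Therefore
\[
[G^\sharp_{K\pf}]-[Y_{K\pf}]=\pi^*[I]\quad\text{in } H^1(G_{K\pf},S).
\]
By Lemma \ref{lem:constant} the right-hand side comes from $H^1(K\pf,S)$.
Let $y\in H^1(G_K,S)$ be obtained from $[Y]$ by subtracting the constant class
given by the fiber of $Y$ over $1\in G(K)$. Then $[G^\sharp_{K\pf}]-y_{K\pf}$ is
a constant class which vanishes at $1$. Thus
\begin{equation}\label{eq:y}
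y_{K\pf}=[G^\sharp_{K\pf}].
\end{equation}

The field $K$ is the filtered union of the coordinate rings $\cO$ of the
non-empty affine open subsets of $\Tor$. Likewise $K\pf$ is the filtered union
of the $k\pf$-algebras
\[
\cO\pf=\{c\in K\pf\ |\ c^{p^m}\in\cO\text{ for some }m\},
\qquad p=\operatorname{char}k .
\]
\'Etale cohomology commutes with these limits. So for some $\cO$ the class $y$
extends to $H^1(G_\cO,S)$, and \eqref{eq:y} already holds over $\cO\pf$.
By \ref{subsec:generic} there is a $k$-algebra homomorphism $\cO\to k$.
Extracting $p$-power roots, we extend it to a $k\pf$-algebra homomorphism
$\cO\pf\to k\pf$. The specialization of $y$ is then a class in $H^1(G,S)$ whose
image in $H^1(G_{k\pf},S)$ is $[G^\sharp]$.
\end{proof}

The group law of $G^\sharp$ need not descend along with the torsor, but it does
so over a unirational subgroup. The proof is in the spirit of Gabber's theorem
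that line bundles on a unirational group come from central extensions, see
\cite[Theorem 1.3]{Ros}. For the use of Rosenlicht's lemma in this context,
cf.\ \cite[\S5]{CT}.

\begin{proposition}\label{prop:law}
Suppose that $G^\sharp$ descends as a torsor. Let $N\subset G$ be a unirational
connected normal subgroup with $G/N$ unipotent. Then $N=H/S$ for a $k$-group
$H$ of type $\GL$ containing $S$ as a central torus, and $G\to G/N$ lifts to an
$H$-torsor.
\end{proposition}

\begin{proof}
Let $Y\to G$ be an $S$-torsor with $Y_{k\pf}\cong G^\sharp$. Its fiber over $1$
becomes trivial over $k\pf$. Subtracting the corresponding constant class, we
may assume that this fiber has a $k$-point. After changing the isomorphism by
an element of $S(k\pf)$, we identify $Y_{k\pf}$ with $G^\sharp$ so that this
point is the identity element $1$. Let $H\subset Y$ be the preimage of $N$.
We claim that the multiplication map
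\[
m\colon Y_{k\pf}\times H_{k\pf}\to Y_{k\pf}
\]
is defined over $k$.

The claim implies the proposition. Indeed, $m$ then makes $H$ a central
extension of $N$ by $S$, and makes $Y$ an $H$-torsor over $G/N$ lifting $G$,
since all this can be checked over $k\pf$. Moreover, $H\red=\GL_{1,B}$ by
Lemma \ref{lem:Nred} applied to $H_{k\pf}\subset G^\sharp$.

Since $k_s\cap k\pf=k$, it suffices to show that $m$ is defined over $k_s$.
So we assume that $k=k_s$. Then $S$ is split and $k\pf=\kbar$. Choose a dominant
$k$-morphism $u\colon\Omega\to N$, where $\Omega$ is open in an affine space.
After a translation, $u(\omega_0)=1$ for some $\omega_0\in\Omega(k)$.
Since $\Pic(\Omega)=0$, we can lift $u$ to a $k$-morphism
$\tilde u\colon\Omega\to H$ with $\tilde u(\omega_0)=1$.

Consider the map $a\colon G\times\Omega\to G$, $(g,\omega)\mapsto g\,u(\omega)$.
Restriction to $G\times\{\omega_0\}$ is an isomorphism
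$\Pic(G\times\Omega)\to\Pic(G)$, so $a^*Y\cong Y\times\Omega$. In other words,
$a$ is covered by an $S$-equivariant $k$-morphism
$\tilde a\colon Y\times\Omega\to Y$. Over $\kbar$ it is also covered by
$(y,\omega)\mapsto m(y,\tilde u(\omega))$. Hence there is a morphism
$c\colon(G\times\Omega)_\kbar\to S_\kbar$ such that
\[
m(y,\tilde u(\omega))=\tilde a(y,\omega)\,c(g,\omega),
\]
where $g\in G$ is the image of $y$. Setting $\omega=\omega_0$, respectively
$y=1$, we obtain
\[
y=\tilde a(y,\omega_0)\,c(g,\omega_0),\qquad
\tilde u(\omega)=\tilde a(1,\omega)\,c(1,\omega).
\]
These identities show that $c(\,\cdot\,,\omega_0)$ and $c(1,\,\cdot\,)$ are
defined over $k$. By Rosenlicht's lemma, a unit on a product of integral
$\kbar$-varieties is a product of units on the factors. Thus
\[
c(g,\omega)=c(g,\omega_0)\,c(1,\omega)\,c(1,\omega_0)^{-1},
\]
and $c$ is defined over $k$.

It follows that $m$ maps the set $Y(k)\times\tilde u(\Omega(k))S(k)$ into
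$Y(k)$. This set of $k$-points is dense in $Y\times H$. For $h\in k[Y]$ write
$h\circ m=\sum_i\lambda_ih_i$, where $h_i\in k[Y\times H]$ and
$1=\lambda_0,\lambda_1,\dots\in\kbar$ are linearly independent over $k$.
For $i>0$ the function $h_i$ vanishes on our dense set, so it is zero.
As $Y$ is affine, the claim follows.
\end{proof}

\section{Examples over imperfect fields}

In this section $k$ is an imperfect field of characteristic $p$. We fix
$a\in k\smallsetminus k^p$ and set $l=k(a^{1/p})$. Recall that if $F/k$ is finite
and purely inseparable and $G$ is a reductive $F$-group, then
$(R_{F/k}G)\red=G_{k\pf}$, see \cite[\S A.5]{CGP}.

\begin{example}\label{ex:PGLp}
Let $L=k(y)$ and $K=k(y^p-y)$, where $y$ is a variable, and let
$T=(R_{L/K}\Gm)/\Gm$. The commutative $K$-group $C=R_{Kl/K}(T_{Kl})$ is not
toric-friendly, although $C_t=T$ is. The $k$-group $R_{l/k}\PGL_p$ is not
toric-friendly either.
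\end{example}

\begin{proof}
The extension $L/K$ is cyclic of degree $p$, with generator $y\mapsto y+1$.
The group $C$ has $T$ as its maximal torus, and the map
$H^1(K,T)\to H^1(K,C)=H^1(Kl,T)$ is the natural map
\[
K^*/N_{L/K}(L^*)\to(Kl)^*/N_{Ll/Kl}((Ll)^*).
\]
If $h\in k(y)^*$ has leading coefficient $c$, then its norm $\prod_i h(y+i)$
has leading coefficient $c^p$. So $a$ is not a norm from $L$. It is, however,
the norm of $a^{1/p}\in Ll$. Thus $H^1(K,T)\to H^1(K,C)$ has non-trivial kernel,
which means that $C(K)\to(C/T)(K)$ is not onto.

Embedding $T$ in $\PGL_{p,K}$ as a maximal torus, we get inclusions
$T\subset C\subset(R_{l/k}\PGL_p)_K$. By dimension, $T$ is a maximal torus of
the last group, and the same cohomology class proves the second assertion.
\end{proof}

\begin{subsec}\label{subsec:pairing}
Set $J=(R_{l/k}\Gm)/\Gm$. Oesterl\'e \cite[VI.5.3]{Oes} identified $J$ with the
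subgroup $x_{p-1}=\sum_{i=0}^{p-1}a^ix_i^p$ of $\Ga^p$. In the coordinates
$x=ax_{p-1}$ and $y_i=x_{i-1}$ this is the first of the following two subgroups
of $\Ga^p$:
\[
J:\ x=x^p+\sum_{i=1}^{p-1}a^iy_i^p,\qquad\qquad
V:\ x=x^{p^2}+\sum_{i=1}^{p-1}a^iy_i^{p^2}.
\]
Over $\kbar$ we may use $z=x+\sum a^{i/p^2}y_i$ as a coordinate instead of $y_1$,
and the equation of $V$ becomes $x=z^{p^2}$. So $V$, like $J$, is a connected
unipotent group of dimension $p-1$.

Adapting a construction of Gabber \cite[Example 2.10]{Con}, we define a
bi-additive map $b\colon V\times V\to J$ by
\[
b\bigl((x,y_i),(x',y_i')\bigr)=
\bigl(x{x'}^p+x^px',\ \ x{y_i'}^p+x'y_i^p\bigr).
\]
Its value $(X,Y_i)$ does lie in $J$, because
\begin{align*}
X^p+\sum a^iY_i^p
&=x^p\Bigl({x'}^{p^2}+\sum a^i{y_i'}^{p^2}\Bigr)
 +{x'}^p\Bigl(x^{p^2}+\sum a^iy_i^{p^2}\Bigr)\\
&=x^px'+{x'}^px=X .
\end{align*}
Fixing the second argument to be $(1,0,\dots,0)$, we get the homomorphism
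$(x,y_i)\mapsto(x+x^p,y_i^p)$, which has finite kernel. Hence $b$ is surjective.
\end{subsec}

\begin{theorem}\label{thm:counter}
Over every imperfect field $k$ there is a toric-friendly group $G$ which is not
a quotient $H/S$ as in Lemma \ref{lem:quotient}. In particular, $G$ is not the
quotient of a group of type $\GL$ by a central torus.
\end{theorem}

\begin{proof}
Set $M=(R_{l/k}\GL_p)/\Gm$. This group is toric-friendly by Lemmas
\ref{lem:quotient} and \ref{lem:typeGL}. It contains $J$ as a central subgroup,
and $M/J=R_{l/k}\PGL_p$. Let $G$ be the variety $M\times V\times V$ with the
multiplication
\[
(g,u,v)\,(g',u',v')=\bigl(gg'\,b(u,v'),\ u+u',\ v+v'\bigr).
\]
Since $b$ is bi-additive with central values, $G$ is a connected $k$-group.
It contains $M$ as a normal subgroup with unipotent quotient. So every maximal
torus $T\subset G_K$ lies in $M_K$, and $G_K\to G_K/T$ is the product of
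$M_K\to M_K/T$ and the identity map of $V\times V$. Hence $G$ is toric-friendly.

The subvariety $U=J\times V\times V$ is a connected unipotent normal subgroup of
$G$, and $U/J$ is commutative. The commutator of $(1,u,0)$ and $(1,0,v)$ is
$b(u,v)$. By \ref{subsec:pairing}, the derived group of $U$ is $J$.

Suppose that $G=H/S$ as in Lemma \ref{lem:quotient}. The preimage of $U$ in $H$
is connected, solvable and normal. Its derived group $D$ is therefore a
connected unipotent normal subgroup of $H$, and $D$ maps onto $J$.
Let $T_1$ be a maximal torus of $(H/D)_K$. A maximal $K$-torus of the preimage
of $T_1$ in $H_K$ maps isomorphically onto $T_1$ and is maximal in $H_K$.
So $T_1$ is special. By Lemma \ref{lem:quotient}, the group
\[
(H/D)/S=G/J=R_{l/k}\PGL_p\times V\times V
\]
is toric-friendly. In view of \ref{subsec:BR}, this contradicts
Example \ref{ex:PGLp}.
\end{proof}

\section{Classification of connected toric-friendly groups}

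If $G\red$ is not toric-friendly, then neither is $G$, see \ref{subsec:BR}.
By Theorem \ref{thm:reductive}, the next theorem covers all remaining groups.

\begin{theorem}\label{thm:general}
Let $G$ be a connected $k$-group with $G\red=\GL_{1,B}/S$, where $S$ is a flasque
central torus. Let $N\subset G$ be a unirational connected normal subgroup with
$G/N$ unipotent. The following are equivalent.

\smallskip
(a) $G$ is toric-friendly.

\smallskip
(b) The extension $G^\sharp$ of \ref{subsec:sharp} descends as a torsor.

\smallskip
(c) $N=H/S$ for a group $H$ of type $\GL$ containing $S$ as a central torus, and
$G\to G/N$ lifts to an $H$-torsor.
\end{theorem}

\begin{proof}
The implications (a) $\Longrightarrow$ (b) $\Longrightarrow$ (c)
$\Longrightarrow$ (a) are Propositions \ref{prop:torsor}, \ref{prop:law}
and \ref{prop:sufficient}, respectively.
\end{proof}

\begin{subsec}\emph{Proof of Main Theorem \ref{thm:main}.}
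The conditions are sufficient by Lemmas \ref{lem:quotient} and \ref{lem:typeGL}
and Proposition \ref{prop:sufficient}. Conversely, let $G$ be toric-friendly.
Part (a) follows from Theorem \ref{thm:reductive}. In general, the same theorem
and \ref{subsec:BR} give $G\red=\GL_{1,B}/S$ with $S$ flasque. If $k$ is perfect,
we obtain (b) by taking $H=G^\sharp$. If $G$ is unirational, we obtain (b) from
Theorem \ref{thm:general} with $N=G$. Part (c) is the case $N=G_t$. \qed
\end{subsec}

The following corollary extends \cite[Corollaries 2.5 and 6.4]{BR} to arbitrary
groups with a split maximal torus.

\begin{corollary}\label{cor:split}
A connected $k$-group $G$ with a split maximal torus is toric-friendly if and
only if

\smallskip
(a) the center of $G\red$ is a torus and all components of its root system are
of type $A$, and

\smallskip
(b) the map $\Pic(G)\to\Pic(G_\kbar)$ is surjective.
\end{corollary}

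\begin{proof}
Let $T$ be a split maximal torus of $G\red$. The center of $G\red$ is a torus
exactly when $\X^\vee(T)\to\X^\vee(T\ad)$ is onto. By
Theorem \ref{thm:reductive}(d), condition (a) says that $G\red$ is
toric-friendly, and we may assume that it holds. In the proof of
Theorem \ref{thm:reductive} we can then take $A$ and $E$ split and $S_0=1$.
Thus $G\red=(\prod\GL_{n_i})/S$ with $S$ split.

The variety $G^\sharp$ is the product of $\prod\GL_{n_i}$ and an affine space.
Its Picard group is trivial over $k\pf$ and over $\kbar$, and all its characters
are defined over $k\pf$. By \cite[Proposition 6.10]{Sansuc}, for $F=k\pf$ and for
$F=\kbar$ there is an exact sequence
\[
\Hom(G^\sharp,\Gm)\to\X(S)\to\Pic(G_F)\to0,
\]
where $\chi\in\X(S)$ is sent to $\chi_*[G^\sharp]$. So
$\Pic(G_{k\pf})=\Pic(G_\kbar)$, and this group consists of the classes
$\chi_*[G^\sharp]$. As $S$ is split, $G^\sharp$ descends as a torsor exactly when
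all these classes come from $\Pic(G)$. Now apply Theorem \ref{thm:general}.
\end{proof}

\section{Pseudo-semisimple groups}

\begin{subsec}\label{subsec:CGP}
A connected $k$-group is \emph{pseudo-reductive} if it has no non-trivial
connected unipotent normal $k$-subgroup. Let $k$ be separably closed of
characteristic $p>0$, and let $H$ be pseudo-reductive with maximal torus $P$ and
root system $\Phi$. We use the following results of Conrad, Gabber and
Prasad \cite{CGP}.

\smallskip
(i) The Cartan subgroup $Z_H(P)$ is commutative and has no non-trivial connected
unipotent $k$-subgroup \cite[Proposition 1.2.4]{CGP}.

\smallskip
(ii) The roots of $H\red$ are the $\alpha\in\Phi$ with $2\alpha\notin\Phi$.
Suppose that $\Phi$ is reduced. Then the root groups $U_{\pm\alpha}$ generate a
pseudo-semisimple group $H_\alpha$ with maximal torus $\alpha^\vee(\Gm)$, Cartan
subgroup $C_\alpha=H_\alpha\cap Z_H(P)$ and open cell
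$U_{-\alpha}\times C_\alpha\times U_\alpha$. The group $H_\alpha\red$ is the
corresponding rank one subgroup of $H\red$ \cite[\S\S2.3, 3.4]{CGP}.

\smallskip
(iii) Suppose that $H$ is perfect. The root groups in each irreducible component
of $\Phi$ generate a pseudo-semisimple subgroup $H_i$. The $H_i$ are the minimal
non-trivial connected normal subgroups of $H$. They commute with each other, and
$\prod H_i\to H$ is surjective with central kernel \cite[\S3.1]{CGP}.

\smallskip
(iv) If $H$ is perfect, $\Phi$ is of type $A_{n-1}$, and $(p,n)\ne(2,2)$, then
$H\cong(R_{F/k}\SL_n)/Z$ for a finite extension $F/k$ and a central subgroup
scheme $Z$ \cite[Theorem 5.1.1 and \S4.1]{CGP}. The root groups of this group
have dimension $[F:k]$.
\end{subsec}

\begin{lemma}\label{lem:pss}
Let $k$ be separably closed of characteristic $p>0$, and let $G$ be a
toric-friendly pseudo-semisimple $k$-group. Then
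$G\cong\prod_i R_{F_i/k}\PGL_{n_i}$, where $F_i/k$ is finite and $F_i=k$ whenever
$p\mid n_i$.
\end{lemma}

\begin{proof}
Since $G$ is perfect, $G=G_t$ is unirational. By Main Theorem \ref{thm:main}(b),
$G=H/S$ with $H\red=\prod\GL_{n_i}$. A connected unipotent normal subgroup of $H$
has trivial image in $G$, so $H$ is pseudo-reductive. Since $G\red=H\red/S$ is
semisimple, $S$ is the whole center of $H\red$ and $G\red=\prod\PGL_{n_i}$.

Fix a maximal torus $P\subset H$. The groups $H$ and $G$ have the same root
system and isomorphic root groups. This root system lies in $\X(P/S)$, which is
the root lattice of $G\red$. No root of $G\red$ is divisible by $2$ in that
lattice, so the root system is reduced by \ref{subsec:CGP}(ii).

\smallskip
\emph{Step 1.} Fix $i$ such that $p$ divides $n=n_i$. Let
$e_1,\dots,e_n\in\X^\vee(P)$ be the standard cocharacters of the factor $\GL_n$,
and let $\alpha$ be the root with $\alpha^\vee=e_1-e_2$. We show that
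$C_\alpha=\alpha^\vee(\Gm)$.

Otherwise $C_\alpha/\alpha^\vee(\Gm)$ is a non-trivial connected commutative
unipotent group. It has a non-trivial connected subgroup $C_1/\alpha^\vee(\Gm)$
killed by $p$. Define a character $\chi$ of $C_1$ by $c^p=\alpha^\vee(\chi(c))$.
For $j=2,\dots,n$ choose $w_j\in N_H(P)(k)$ taking $e_1-e_2$ to $e_1-e_j$, and
consider the homomorphism
\[
\theta\colon C_1\to Z_H(P),\qquad
\theta(c)=e_1(\chi(c))^{n/p}\,\prod_{j=2}^nw_jc^{-1}w_j^{-1}.
\]
We have
\[
\theta\circ\alpha^\vee=ne_1-\sum_{j=2}^n(e_1-e_j)=e_1+\dots+e_n,
\]
which is the inclusion of the $i$-th factor $\Gm$ of $S$. So the image of
$\theta(C_1)$ in $G$ is a connected unipotent subgroup of a Cartan subgroup.
By \ref{subsec:CGP}(i) it is trivial, that is, $\theta(C_1)\subset S$.
Projecting to the $i$-th factor of $S$, we get a character $\lambda$ of $C_1$ with
$\lambda\circ\alpha^\vee=\mathrm{id}$. Then $\ker\lambda\cong C_1/\alpha^\vee(\Gm)$
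is a non-trivial connected unipotent subgroup of $Z_H(P)$. This contradicts
\ref{subsec:CGP}(i).

\smallskip
\emph{Step 2.} For the same $\alpha$ we show that $H_\alpha\cong\SL_2$.
Let $\rho\colon(H_\alpha)_\kbar\to H_\alpha\red=\SL_2$ be the projection. For
$u\in U_\alpha$ and $v\in U_{-\alpha}$ write
\[
\rho(u)=\begin{pmatrix}1&\xi(u)\\0&1\end{pmatrix},\quad
\rho(v)=\begin{pmatrix}1&0\\\eta(v)&1\end{pmatrix},\quad
\rho(\alpha^\vee(t))=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.
\]
By Step 1, on a dense open subset of $U_\alpha\times U_{-\alpha}$ we have
$uv\in U_{-\alpha}\,\alpha^\vee(t)\,U_\alpha$, where $t=t(u,v)$ is a function
defined over $k$. Comparing upper left entries gives $t=1+\xi(u)\eta(v)$.
So the function $\xi(u)\eta(v)$ is defined over $k$. After conjugating $\rho$ by a
diagonal matrix, we may assume that $\eta$ takes the value $1$ at some
$k$-point. Then $\xi$ is defined over $k$, and hence so is $\eta$. Thus $\rho$ is
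defined over $k$ on the open cell, and therefore everywhere. Its kernel is then
a connected unipotent normal $k$-subgroup of $H_\alpha$, so it is trivial.

\smallskip
\emph{Step 3.} For $n=n_i\ge2$ let $G_i\subset G$ be as in \ref{subsec:CGP}(iii).
By Lemma \ref{lem:Nred}, $G_i\red=\PGL_n$. If $p=n=2$, then $G_i$ is the image of
$H_\alpha\cong\SL_2$, so it is reductive and $G_i\cong\PGL_2$. In all other cases
$G_i\cong(R_{F/k}\SL_n)/Z$ by \ref{subsec:CGP}(iv).
If $p\mid n$, then $[F:k]=\dim U_\alpha=1$ by Step 2, so $G_i$ is reductive and
$G_i\cong\PGL_n$. If $p\nmid n$, then the center of $R_{F/k}\SL_n$ is the \'etale
group $R_{F/k}\mu_n=\mu_n$. Since $G_i\red$ is adjoint, $Z=\mu_n$ and
$G_i\cong R_{F/k}\PGL_n$. Each $G_i$ has trivial center, so $G=\prod G_i$.
\end{proof}

\begin{subsec}\emph{Proof of Theorem \ref{thm:pss}.}
Let $G$ be pseudo-semisimple and toric-friendly. Then so is $G_{k_s}$, by
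\cite[Proposition 1.1.9]{CGP}, and Lemma \ref{lem:pss} applies to it. The group
$\Gamma_k$ permutes the factors, since they are the minimal connected normal
subgroups. Hence $G=\prod R_{E_i/k}G_i$, where $E_i/k$ is finite separable and
$G_i$ becomes one of these factors over $k_s$.

Let $F_i/E_i$ be the field of definition of the geometric unipotent radical of
$G_i$; it is finite and purely inseparable. Let $G_i'$ be the quotient of
$(G_i)_{F_i}$ by this radical. The natural map $G_i\to R_{F_i/E_i}G_i'$ is
compatible with separable extensions, and it is an isomorphism for purely
inseparable Weil restrictions of reductive groups, see \cite[\S1.6]{CGP}.
So it is an isomorphism here. The group $G_i'$ is a form of $\PGL_{n_i}$, and
$F_i=E_i$ if $p\mid n_i$. By \ref{subsec:BR} the group $G_i\red$ is
toric-friendly, so by Proposition \ref{prop:typeA} the Galois action on its
Dynkin diagram is trivial. Hence $G_i'\cong\PGL_{1,A_i}$ for a central simple
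$F_i$-algebra $A_i$.

Conversely, by \ref{subsec:BR} it is enough to consider $G=R_{F/k}\PGL_{1,A}$ with
$F/k$ purely inseparable. The case $F=k$ is covered by
Theorem \ref{thm:reductive}. Otherwise the degree $n$ of $A$ is prime to $p$, and
$G=(R_{F/k}\SL_{1,A})/\mu_n$, which is pseudo-semisimple by
\cite[Proposition 1.3.4]{CGP}. The group $H=(R_{F/k}\SL_{1,A}\times\Gm)/\mu_n$,
with $\mu_n$ embedded antidiagonally, is of type $\GL$, and $G=H/\Gm$.
So $G$ is toric-friendly. \qed
\end{subsec}

\begin{thebibliography}{KMRT}

\bibitem[Bo]{Borel}
A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126,
Springer, 1991.

\bibitem[Bor]{Bor}
M. Borovoi, \emph{Abelian Galois cohomology of reductive groups},
Mem. Amer. Math. Soc. 132 (1998), no.~626.

\bibitem[BR]{BR}
M. Borovoi and Z. Reichstein, \emph{Toric-friendly groups},
Algebra Number Theory 5 (2011), 361--378; arXiv:1003.5894.
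(We follow the numbering of the preprint, where the introduction is Section~1.)

\bibitem[CT]{CT}
J.-L. Colliot-Th\'el\`ene, \emph{R\'esolutions flasques des groupes lin\'eaires
connexes}, J. reine angew. Math. 618 (2008), 77--133.

\bibitem[CTS1]{CTS-flasque}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous spaces
under flasque tori: applications}, J. Algebra 106 (1987), 148--205.

\bibitem[CTS2]{CTS-descente}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les
vari\'et\'es rationnelles, II}, Duke Math. J. 54 (1987), 375--492.

\bibitem[Co]{Con}
B. Conrad, \emph{The structure of solvable groups over general fields}, in:
Autour des sch\'emas en groupes, Vol.~II, Panor. Synth\`eses 46,
Soc. Math. France, 2015.

\bibitem[CGP]{CGP}
B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed.,
Cambridge Univ. Press, 2015.

\bibitem[Hu]{Hur}
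M. Huruguen, \emph{Special reductive groups over an arbitrary field},
Transform. Groups 21 (2016), 1079--1104.

\bibitem[KMRT]{KMRT}
M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol,
\emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem[Me]{Mer}
A. Merkurjev, \emph{Classification of special reductive groups},
Michigan Math. J. 72 (2022).

\bibitem[Oe]{Oes}
J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en
caract\'eristique $p$}, Invent. Math. 78 (1984), 13--88.

\bibitem[Ro]{Ros}
Z. Rosengarten, \emph{Translation-invariant line bundles on linear algebraic
groups}, J. Algebraic Geom. 30 (2021); arXiv:1806.10292.

\bibitem[Sa]{Sansuc}
J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques
lin\'eaires sur un corps de nombres}, J. reine angew. Math. 327 (1981), 12--80.

\bibitem[Vo]{Vos}
V. E. Voskresenski\u\i, \emph{Algebraic groups and their birational invariants},
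Transl. Math. Monogr. 179, Amer. Math. Soc., 1998.

\end{thebibliography}

\end{document}
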